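\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\inter}{int}

\title{The least Perron root of large nonnegative matrices\\ with prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the least number $g(\La)$ which, adjoined as Perron root to a list $\La$ of $n-1$
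complex numbers, gives the spectrum of a nonnegative $n\times n$ matrix. For bounded lists we
find its asymptotics as $n\to\infty$, outside a boundary case. We have
$g(\La)\sim(\kappa n)^{1/k}$, where $k$ is the first order at which the normalized power sums of
$\La$ leave the convex set of normalized traces of nonnegative matrices, and $\kappa$ is the amount
by which they miss it. For $k\le4$ we compute $\kappa$. We also solve the nonnegative inverse
eigenvalue problem exactly, for every $n$, when the Perron root exceeds a fixed multiple of
$\norm{\La}_3$, or of $\norm{\La}_5$ if the trace is zero. Both exponents are optimal. The proof
moves the spectrum by a weighted perturbation which leaves the first traces invariant, and
compares the result with a quotient of Weierstrass factors.
\end{abstract}

\section{Introduction}

This paper concerns the spectra of large entrywise nonnegative matrices. A list
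\[
\sigma=(\rho,\lambda_2,\dots,\lambda_n)
\]
is called \emph{realizable} if it is the spectrum of such a matrix of order $n$, and the nonnegative
inverse eigenvalue problem (NIEP) asks for a description of the realizable lists. Guo \cite{Guo}
showed that once $\La=(\lambda_2,\dots,\lambda_n)$ is fixed, the admissible Perron roots $\rho$ form
a half line
\[
[\,g(\La),\infty).
\]
The NIEP is therefore the problem of finding the number $g(\La)$, known as Guo's index.

The first general result is due to Sule\u{\i}manova \cite{Su}: if all the $\lambda_i$ are negative,
a nonnegative trace suffices. Loewy and London \cite{LL} and Johnson \cite{Jo} found a family of
necessary inequalities among the power sums, now called the JLL conditions. The problem is solved
for $n\le4$ \cite{LL,Me,TM} and for $n=5$ with trace zero \cite{LM2}. We refer to \cite{VG} for
recent work in these orders and to \cite{JMPP} for a survey. For arbitrary $n$, Laffey and
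\v{S}migoc \cite{LS} proved that the trace condition and the first JLL inequality suffice when all
the $\lambda_i$ lie in the closed left half plane.

If zeros may be appended to the list, the picture is much more complete. Boyle and Handelman
\cite{BH} characterized the nonzero spectra of primitive matrices, and Laffey \cite{La} gave a
constructive proof for lists with positive power sums, in which the bound on the number of zeros is
exponential in $n$. His construction also yields a sufficient condition in the original order, in
terms of a transformed polynomial. Power series methods for this problem were developed in
\cite{KOR,LLS}.

Less is known about $g(\La)$ itself. Guo proved that it lies between $\max|\lambda_i|$ and
$2n\max|\lambda_i|$, and left its determination open. Julio and Soto \cite{JS} replaced $2n$ by
$n-1$, and the index has been computed within some structured classes of matrices, see for example
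\cite{Ro}. To our knowledge, not even the order of magnitude of $g(\La)$ was known for a general long
list.

Our main result gives $g(\La)$ to leading order for bounded lists, whenever their limiting moments
avoid a boundary case. The answer is governed by a sequence of convex functions $\varphi_k$ which do
not depend on $n$. They are large $n$ counterparts of the extremal coefficients studied by Torre-Mayo
et al.\ \cite{TM}. The first three come from the JLL conditions. The fourth does not, and we give a
list for which the JLL conditions miss even the exponent of $g(\La)$. We also obtain exact criteria,
valid for every $n$, when $\rho$ dominates a suitable $\ell^p$ norm of $\La$. These impose no
condition on the signs or arguments of the $\lambda_i$.

The obstacle to such results is that all $n$ coefficients of the characteristic polynomial have to
be matched, and there are no spare dimensions. Companion matrices do the matching but usually have
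negative entries. The constructions of \cite{BH,La} restore positivity by enlarging the matrix.

We use instead an invariance of the first $K$ traces: they do not change when we add edges which lie
only on cycles of length greater than $K$. We begin with a nonnegative matrix which has the correct
first $K$ traces and otherwise the wrong spectrum. We then add long edges, with weights chosen so that
a single large eigenvalue $\theta\rho$ appears. One more row of long edges moves all $n$ eigenvalues
to their prescribed places. The entries of this row are close to the Taylor coefficients of an
explicit function, and this shows that they are nonnegative. The use of Hessenberg and
companion-type matrices follows \cite{LS,TM,La}, and the formula for the last row is the pole
placement formula of control theory \cite{Ac}.

The paper is arranged as follows. Section \ref{sec:main} contains the definitions, the results and
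a sketch of the argument. Section \ref{sec:est} collects three estimates on analytic functions. In
Section \ref{sec:row} we analyze the last row and prove the two main theorems. The functions
$\varphi_k$ are studied in Section \ref{sec:mom}, and Section \ref{sec:sharp} shows that the
hypotheses of the exact criteria are sharp.

\section{Setting and main results}\label{sec:main}

\subsection{Definitions and assumptions}

Lists are counted with multiplicity and are always closed under complex conjugation. For a list $X$
we write
\[
s_j(X)=\sum_{x\in X}x^j,\qquad \norm{X}_p=\Big(\sum_{x\in X}|x|^p\Big)^{1/p},\qquad
D_X(t)=\prod_{x\in X}(1-xt).
\]
Throughout, $n\ge2$, the list $\La$ has length $n-1$, and $\sigma=(\rho,\La)$ with $\rho>0$. We set
$s_j=s_j(\sigma)$ and $f(z)=(z-\rho)\prod_i(z-\lambda_i)$. The coefficient of $t^j$ in a power series
$F$ is $[t^j]F$.

We will use three published results on the NIEP.
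\begin{itemize}
\item There is a number $g(\La)\ge\norm{\La}_\infty$ such that, for $\rho\ge\norm{\La}_\infty$, the
list $(\rho,\La)$ is realizable if and only if $\rho\ge g(\La)$ \cite[Theorem 2.1]{Guo}.
\item A realizable list satisfies $s_j\ge0$ and the JLL conditions $s_j^l\le n^{l-1}s_{jl}$ for all
$j,l\ge1$ \cite{LL,Jo}.
\item A realizable list with $n$ odd and $s_1=0$ satisfies $s_2^2\le(n-1)s_4$ \cite{LM1}.
\end{itemize}
We also use the standard fact that the spectral radius of a nonnegative matrix is at least that of
any principal submatrix.

For a matrix $A$ of order $N$ let $m_j(A)=N^{-1}\tr A^j$. Define $\M_k\subset\R^k$ to be the closure of
\[
\big\{(m_1(A),\dots,m_k(A)):\ A\ge0\text{ of any order}\big\}.
\]
By convention $\M_0=\R^0$ is a point and is its own interior. For $x\in\inter\M_{k-1}$ set
\begin{equation}\label{eq:phi}
\varphi_k(x)=\inf\{y:(x,y)\in\M_k\}.
\end{equation}
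The following proposition is proved in Section \ref{sec:mom}, independently of the rest of the paper.

\begin{prop}\label{prop:M}
The sets $\M_k$ are convex, the functions $\varphi_k$ are finite and convex, and
\begin{equation}\label{eq:int}
\inter\M_k=\{(x,y):x\in\inter\M_{k-1},\ y>\varphi_k(x)\}.
\end{equation}
Moreover $\varphi_1=0$, $\varphi_2(x)=x_1^2$, $\varphi_3(x)=x_1^3$, and
\begin{equation}\label{eq:phi4}
\varphi_4(x)=x_1d^3+\frac{d\,(x_2-x_1d)^2}{d-x_1},\qquad
d=\min\big\{\sqrt{x_2},\sqrt{x_3/x_1}\,\big\}.
\end{equation}
\end{prop}

\subsection{Main results}

\begin{thm}\label{thm:asym}
Let $k\ge1$. Let $\La_n$ be lists of length $n-1$ with $\sup_n\norm{\La_n}_\infty<\infty$, and suppose
that $n^{-1}s_j(\La_n)\to m_j$ for $1\le j\le k$. If $(m_1,\dots,m_{k-1})\in\inter\M_{k-1}$, then
\[
\lim_{n\to\infty}\frac{g(\La_n)^k}{n}=\max\big\{\varphi_k(m_1,\dots,m_{k-1})-m_k,\ 0\big\}.
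\]
\end{thm}

Suppose that all the moments converge, and let $k$ be the first index with
$m_k\le\varphi_k(m_1,\dots,m_{k-1})$. By \eqref{eq:int} the theorem applies to this $k$. If the
inequality is strict, then $g(\La_n)\sim(\kappa n)^{1/k}$ with $\kappa=\varphi_k-m_k$. If there is no
such index, then $g(\La_n)=O(n^\eps)$ for every $\eps>0$. In the boundary case $m_k=\varphi_k$ we get
$g(\La_n)=o(n^{1/k})$, and in general the limiting moments determine nothing more. For instance, if all
entries equal $-\eps_n$ with $\eps_n\downarrow0$, then $g(\La_n)=(n-1)\eps_n$.

\begin{ex}
Let the entries of $\La_n$ be $3$ and $-4$, in proportions tending to $16/21$ and $5/21$. Then
$(m_1,\dots,m_4)=\frac13(4,32,16,368)$. In \eqref{eq:phi4} we have $d=2$ and $\varphi_4=608/3$, so
\[
g(\La_n)\sim(80\,n)^{1/4}.
\]
However, for large $n$ all the JLL conditions already hold at $\rho=16n^{1/5}$. For $jl\le4$ and
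$l\ge2$ this follows from $0<m_j^l<m_{jl}$. For $jl\ge5$ we have $s_{jl}\ge\rho^{jl}/2$, while
$n^{1-l}|s_j|^l\le(2/n)^{l-1}\rho^{jl}+8^{jl}n\le\rho^{jl}/2$ when $l\ge2$.
\end{ex}

Our second result is exact and holds in every order.

\begin{thm}\label{thm:exact}
There is an absolute constant $c\in(0,1)$ such that the following holds for all $n$.
\begin{enumerate}
\item[(i)] If $\norm{\La}_3\le c\rho$, then $\sigma$ is realizable if and only if
\[
s_1\ge0,\qquad s_1^2\le ns_2.
\]
\item[(ii)] If $\norm{\La}_5\le c\rho$ and $s_1=0$, then $\sigma$ is realizable if and only if
\[
s_2\ge0,\qquad s_3\ge0,\qquad s_2^2\le2\lfloor n/2\rfloor\,s_4 .
\]
\end{enumerate}
\end{thm}

The conditions in (i) are those of \cite{LS}, now on a different region. For real lists the second
one is automatic. Hence, for real $\La$,
\[
-s_1(\La)\le g(\La)\le\max\{-s_1(\La),\,c^{-1}\norm{\La}_3\}.
\]
Appending zeros does not change $\norm{\La}_3$. So if $\norm{\La}_3\le c\rho$, $s_1\ge0$ and $s_2>0$,
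the least order in which $\sigma$ becomes realizable by appending zeros is exactly
$\max\{n,\lceil s_1^2/s_2\rceil\}$. The conditions in (ii) are those found by Reams \cite{Re} for
$n=4$, with the refinement of \cite{LM1} for odd $n$.

\begin{prop}\label{prop:sharp}
Theorem \ref{thm:exact}(i) fails for every $c>0$ if $3$ is replaced by any $p>3$, and (ii) fails for
every $c>0$ if $5$ is replaced by any $p>5$. Moreover, for every $p>1$ and $c>0$ there is a real list
$(1,\La)$ with trace zero and $\norm{\La}_p\le c$ which is not the spectrum of a symmetric nonnegative
matrix.
\end{prop}

The last statement, together with Theorem \ref{thm:exact}(i), sharpens the theorem of Johnson, Laffey
and Loewy \cite{JLL} that the real and symmetric problems differ. The condition $\norm{\La}_1\le\rho$
suffices for a symmetric realization \cite{Fi}. Thus the critical exponent is $1$ for symmetric matrices
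and $3$ for general ones.

\begin{remark}
These results do not solve the NIEP in general. We have no closed formula for $\varphi_k$ when $k\ge5$,
and we have not computed the constant $c$.
\end{remark}

\subsection{Sketch of proof}

Take $\rho=1$. Suppose that a nonnegative matrix $B$ has small eigenvalues and satisfies
$\tr B^j=s_j$ for $j\le K$. Expanding the logarithm gives
\begin{equation}\label{eq:W}
\frac{D_\sigma(t)}{\det(I-tB)}\approx W(t):=(1-t)\exp\Big(t+\frac{t^2}2+\dots+\frac{t^K}K\Big).
\end{equation}
This is the Weierstrass elementary factor, and the Taylor coefficients of $1-W$ are nonnegative. If $B$
is a Hessenberg matrix, there is a unique change of its last row which produces the spectrum $\sigma$.
The required entries are approximately the coefficients of $1-W$.

This is not yet enough. The function $W$ is entire, so its coefficients decay faster than the errors in
\eqref{eq:W}. We therefore first perturb $B$ so that its determinant acquires a factor close to
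$W(\theta t)$, with $0<\theta<1$. The model function becomes $W(t)/W(\theta t)$. It has one pole, at
$t=1/\theta$, so its coefficients are of size $\theta^j$ and dominate the errors. Theorem
\ref{thm:exact} follows from explicit choices of $B$.

For Theorem \ref{thm:asym}, the matrices which nearly attain \eqref{eq:phi} need not be Hessenberg. We
place many copies of such a matrix in a chain, and follow them with a Hessenberg block on $\eps n$
vertices. The entries of the last row which point into the chain consist of a positive term of size
about $\rho^{\eps n}$ and an error of size $C^n$. Since $\rho\to\infty$, they are positive.

\section{Some estimates}\label{sec:est}

In Sections \ref{sub:W} and \ref{sub:sign} we fix $K\ge1$ and $\theta\in(0,1)$, and we set $R=2/\theta$.
An analytic function is called real if it takes real values on the real axis.

\subsection{The Weierstrass factor}\label{sub:W}

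Let $W$ be as in \eqref{eq:W}. Its only zero is a simple one at $t=1$, and $W(t)<0$ for $t>1$. As in
\cite[Lemma 15.8]{Ru}, the identity $-W'(t)=t^K\exp(t+\dots+t^K/K)$ shows that
\begin{equation}\label{eq:omega}
W(t)=1-\sum_{j>K}\omega_jt^j,\qquad\omega_j>0\quad\text{for all }j>K.
\end{equation}

\begin{lem}\label{lem:ratio}
Let $X$ and $Y$ be lists with $\norm{X}_{K+1},\norm{Y}_{K+1}\le\eta\le1/(2R)$. Then for $|t|\le R$,
\[
\frac{D_X(t)}{D_Y(t)}=\exp\Big(\sum_{j=1}^K\frac{s_j(Y)-s_j(X)}{j}\,t^j+E(t)\Big),
\]
where $E$ is real analytic, $E(t)=O(t^{K+1})$ at $0$, and $|E(t)|\le2(R\eta)^{K+1}$.
\end{lem}

\begin{proof}
For $|xt|\le1/2$, the remainder of the Taylor series of $\log(1-xt)$ after $K$ terms is at most
$|xt|^{K+1}$ in modulus. Sum this over $X$ and $Y$.
\end{proof}

\subsection{The sign of the coefficients}\label{sub:sign}

\begin{lem}\label{lem:sign}
There is a $\delta=\delta(K,\theta)>0$ with the following property. Let $u$ and $v$ be real analytic
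functions on $|t|\le R$ which satisfy there
\[
|u(t)-W(t)|\le\delta,\qquad|v(t)-W(\theta t)|\le\delta.
\]
Let $j>K$, and let $Z$ be a list of length at most $j$ with $\norm{Z}_\infty\le\delta$. Then
$[t^j](uD_Z/v)<0$.
\end{lem}

\begin{proof}
The only zero of $W(\theta t)$ is the simple zero $1/\theta=R/2$. By Rouch\'e's theorem, for small
$\delta$ the function $v$ has exactly one zero $\tau$ in $|t|\le R$. It is simple and real, and
$\tau\to1/\theta$ as $\delta\to0$. Furthermore
\[
\frac{u(\tau)}{v'(\tau)}\to\frac{W(1/\theta)}{\theta W'(1)}>0 .
\]
These limits are uniform in $u$ and $v$. So there are $c_0,C_0>0$, depending only on $K$ and $\theta$,
such that for all small $\delta$ we have $0<\tau\le3R/4$, $u(\tau)/v'(\tau)\ge c_0$, and $|u/v|\le C_0$
on $|t|=R$.

Assume also that $\delta R\le1/10$. Then $|D_Z|\le(11/10)^j$ on the disc. Since $D_Z$ is real, has no
zeros there and equals $1$ at the origin, $D_Z(\tau)\ge(9/10)^j$. By the residue theorem,
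\[
-[t^j]\frac{uD_Z}{v}=\frac{u(\tau)D_Z(\tau)}{v'(\tau)\tau^{j+1}}
-\frac1{2\pi i}\oint_{|t|=R}\frac{uD_Z}{v}\frac{dt}{t^{j+1}}
\ge R^{-j}\Big(\frac{c_0}{R}\Big(\frac65\Big)^j-C_0\Big(\frac{11}{10}\Big)^j\Big).
\]
This is positive for $j\ge j_0$, where $j_0$ depends only on $K$ and $\theta$.

It remains to treat the finitely many $j$ with $K<j<j_0$. For these, $uD_Z/v$ converges to
$W(t)/W(\theta t)$ uniformly on $|t|\le1$ as $\delta\to0$. By \eqref{eq:omega},
\[
1-\frac{W(t)}{W(\theta t)}=\Big(\sum_{i>K}\omega_i(1-\theta^i)t^i\Big)
\sum_{l\ge0}\Big(\sum_{i>K}\omega_i\theta^it^i\Big)^l .
\]
The coefficient of $t^j$ on the right is at least $\omega_j(1-\theta^j)>0$. Decreasing $\delta$ once more
completes the proof.
\end{proof}

\subsection{Interpolation along a chain}\label{sub:chain}

Let $\Gamma$ be a positive matrix of order $N$ with distinct eigenvalues, and let $\chi$ be its
characteristic polynomial. Choose positive vectors $\bb,\cc\in\R^N$ such that no left eigenvector of
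$\Gamma$ annihilates $\bb$ and $\cc^T$ annihilates no right eigenvector. This excludes only finitely many
proper subspaces. Then
\[
G(z):=\cc^T(z-\Gamma)^{-1}\bb=\frac{\nu(z)}{\chi(z)}
\]
has a pole at every eigenvalue, so the polynomial $\nu$ has no zero in common with $\chi$. Also, the linear
map $y\mapsto\chi(z)\,y^T(z-\Gamma)^{-1}\bb$ is injective. It is therefore a bijection from $\R^N$ onto
the real polynomials of degree less than $N$. Let $\Omega$ be a union of disjoint closed discs, centred at
the eigenvalues of $\Gamma$, on which $\nu$ does not vanish.

\begin{lem}\label{lem:chain}
There is a $C=C(\Gamma,\bb,\cc,\Omega)$ such that the following holds. For every $M\ge1$ and every real
rational function $\Phi$ without poles in $\Omega$, there are $y_1,\dots,y_M\in\R^N$ with
$|y_i|\le C^M\sup_\Omega|\Phi|$ such that
\[
\frac{\Phi(z)}{\chi(z)^M}-\sum_{i=1}^My_i^T(z-\Gamma)^{-1}\bb\;G(z)^{M-i}
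\]
has no poles in $\Omega$.
\end{lem}

\begin{proof}
Put $\Phi_1=\Phi/\nu^{M-1}$. Given $\Phi_i$, let $p_i$ be the real polynomial of degree less than $N$ which
agrees with $\Phi_i$ at the zeros of $\chi$, and put $\Phi_{i+1}=(\Phi_i-p_i)G$. This function has no poles
in $\Omega$. The coefficients of $p_i$ are bounded by $C_1\sup_\Omega|\Phi_i|$. Since $G$ is bounded on
$\partial\Omega$, the maximum principle gives $\sup_\Omega|\Phi_{i+1}|\le C_1\sup_\Omega|\Phi_i|$, after
enlarging $C_1$. Hence the coefficients of $p_1,\dots,p_M$ are at most $C_2^M\sup_\Omega|\Phi|$.

Iterating $\Phi_i=p_i+\Phi_{i+1}/G$ and multiplying by $G^{M-1}/\chi$, we obtain
\[
\frac{\Phi}{\chi^M}=\sum_{i=1}^M\frac{p_i}{\chi}\,G^{M-i}+\frac{\Phi_{M+1}}{\nu}.
\]
The last term has no poles in $\Omega$. Define $y_i$ by $y_i^T(z-\Gamma)^{-1}\bb=p_i/\chi$.
\end{proof}

\section{Analysis of the last row}\label{sec:row}

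We call a matrix $B=(b_{ij})$ \emph{Hessenberg} if $b_{i,i+1}=1$ and $b_{ij}=0$ for $j>i+1$. The simple
cycles of its digraph are of the form $i\to i+1\to\dots\to l\to i$, with weight $b_{li}$. For a monic
polynomial $p$ of degree $d$ we write $p^*(t)=t^dp(1/t)$.

\subsection{A formula for the last row}

Let $B$ be Hessenberg of order $L$. Let $P_i$ and $T_i$ be the characteristic polynomials of its leading
and trailing principal blocks of order $i$, so that $P_0=T_0=1$ and $P_L=T_L$. Cramer's rule gives
\begin{equation}\label{eq:res}
\big((z-B)^{-1}\big)_{iL}=\frac{P_{i-1}(z)}{P_L(z)},\qquad
\big((z-B)^{-1}\big)_{1i}=\frac{T_{L-i}(z)}{P_L(z)}.
\end{equation}
For $\gamma\in\R^L$ let $B[\gamma]$ be the matrix obtained by adding $\gamma_j$ to the entry $(L,L+1-j)$,
for $1\le j\le L$. By \eqref{eq:res} and the determinant formula for a rank one perturbation,
\begin{equation}\label{eq:det}
\det(z-B[\gamma])=P_L(z)-\sum_{j=1}^L\gamma_jP_{L-j}(z).
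\end{equation}
The next lemma is a form of Ackermann's formula \cite{Ac}.

\begin{lem}\label{lem:row}
Let $F=F_1/F_2$, where $F_1,F_2$ are real monic polynomials with $\deg F_1-\deg F_2=L$, and let $Q$ be the
polynomial part of $F$. Then $\det(z-B[\gamma])=Q(z)$ for
\[
\gamma_j=-[t^j]\,\frac{F_1^*(t)\,T_{j-1}^*(t)}{F_2^*(t)\,P_L^*(t)},\qquad1\le j\le L.
\]
\end{lem}

\begin{proof}
The $P_i$ are monic of degree $i$, so there is a unique $\gamma$ for which \eqref{eq:det} equals $Q$. The
first identity in \eqref{eq:res} gives the recurrence $P_i=zP_{i-1}-\sum_{l\le i}b_{il}P_{l-1}$. By
induction, $e_1^TP_i(B)=e_{i+1}^T$ for $i<L$. Since $P_L(B)=0$, we get $\gamma_j=-Q(B)_{1,L+1-j}$. By the
second identity in \eqref{eq:res}, $-\gamma_j$ is the coefficient of $z^{-1}$ in the expansion of
$QT_{j-1}/P_L$ at infinity. Both $F-Q$ and $T_{j-1}/P_L$ are $O(1/z)$, so we may replace $Q$ by $F$. Now
substitute $z=1/t$.
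\end{proof}

\subsection{Completion of Hessenberg matrices}

\begin{prop}\label{prop:hess}
For every $K\ge1$ there is an $\eta_K>0$ with the following property. Suppose that a nonnegative Hessenberg
matrix $B$ of order $n$ satisfies $\tr B^j=s_j$ for $1\le j\le K$, and that
\[
\norm{\La}_{K+1}\le\eta_K\rho,\qquad\norm{\spec B}_{K+1}\le\eta_K\rho .
\]
Then $\sigma$ is realizable.
\end{prop}

\begin{proof}
After scaling and a diagonal similarity we may take $\rho=1$. Let $\theta=1/2$ and $R=4$, let $\delta$ be
given by Lemma \ref{lem:sign}, and write $\eta=\eta_K\le\min\{\delta,1/8\}$. Since
$1=\tr B-s_1(\La)\le2n\eta$, we have $n\ge1/(2\eta)$.

We first perturb the first column. With $\omega_i$ as in \eqref{eq:omega}, let
\[
B'=B+\sum_{K<i\le n}\omega_i\theta^i\,e_ie_1^T .
\]
This matrix is nonnegative and Hessenberg. Its trailing blocks of order less than $n$ are those of $B$. We
write $T_i$ for the trailing polynomials of $B$. By \eqref{eq:res},
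\[
v(t):=\frac{\det(I-tB')}{T_n^*(t)}
=1-\sum_{K<i\le n}\omega_i\theta^it^i\,\frac{T^*_{n-i}(t)}{T^*_n(t)} .
\]
Let $B_l$ be the trailing block of $B$ of order $l$. Its spectral radius is at most $\eta$, so
$0\le(B_l^p)_{11}\le\eta^p$ for all $p$. For $|t|\le4$ it follows that
\[
\Big|\frac{T^*_{l-1}(t)}{T^*_l(t)}-1\Big|=\Big|\sum_{p\ge1}(B_l^p)_{11}t^p\Big|\le8\eta .
\]
Therefore, on this disc,
\[
|v(t)-W(\theta t)|\le\sum_{i>K}\omega_i2^i\big((1+8\eta)^i-1\big)+\sum_{i>1/(2\eta)}\omega_i2^i .
\]
Since $W$ is entire, the right side tends to $0$ with $\eta$.

Next apply Lemma \ref{lem:ratio} with $X=\La$ and $Y=\spec B$. Here $s_j(Y)-s_j(X)=1$ for $j\le K$, so
\[
u(t):=\frac{f^*(t)}{T_n^*(t)}=W(t)e^{E(t)},\qquad|E|\le2(4\eta)^{K+1}.
\]
We fix $\eta$ so small that $u$ and $v$ satisfy the hypotheses of Lemma \ref{lem:sign}.

By Lemma \ref{lem:row}, the matrix $B'[\gamma]$ has characteristic polynomial $f$ when
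$\gamma_j=-[t^j](uT^*_{j-1}/v)$. We have $u/v=1+O(t^{K+1})$ and $\deg T^*_{j-1}<j$, so $\gamma_j=0$ for
$j\le K$. For $j>K$, Lemma \ref{lem:sign} with $Z=\spec B_{j-1}$ gives $\gamma_j>0$. Hence $B'[\gamma]$ is
nonnegative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

The conditions are necessary by the results quoted in Section \ref{sec:main}. For sufficiency take
$\rho=1$. Let $p=3$ in case (i) and $p=5$ in case (ii), and put
\[
h=n^{-1/(p-1)}+c\,n^{-1/p}.
\]
By H\"older's inequality, $|s_j|/n\le n^{-1}+c^jn^{-j/p}\le h^j$ for $1\le j\le p-1$. We have
$n^{1/p}h=n^{-1/(p(p-1))}+c$. So we can choose $n_0\ge4$, and then $c\le1/n_0$, such that in both cases
\begin{equation}\label{eq:h}
5n^{1/p}h\le\eta_{p-1}\qquad\text{for all }n\ge n_0 .
\end{equation}
In particular $c\le\eta_{p-1}$.

Suppose first that $n<n_0$. Let $S$ be a real normal matrix which annihilates the all-ones vector and has
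spectrum $\La$ on its orthogonal complement. The entries of $S$ are at most $\norm{\La}_\infty\le1/n$ in
modulus. Adding $1/n$ to each of them gives a nonnegative matrix with spectrum $\sigma$.

Now let $n\ge n_0$ and $q=2\lfloor n/2\rfloor$. By \eqref{eq:h} and Proposition \ref{prop:hess}, it is
enough to find a nonnegative Hessenberg matrix $B$ of order $n$ with spectral radius at most $5h$ and with
$\tr B^j=s_j$ for $j\le p-1$. Entries on or below the diagonal which we do not mention are zero.

In case (i), set
\[
b_{ii}=a_1:=\frac{s_1}n,\qquad b_{2i,2i-1}=a_2:=\frac{s_2-s_1^2/n}{q}.
\]
Then $0\le a_1\le h$ and $0\le a_2\le2h^2$. The eigenvalues are $a_1\pm\sqrt{a_2}$, each $q/2$ times,
together with $a_1$ if $n$ is odd. They are at most $3h$ in modulus, and their first two power sums are
$s_1$ and $s_2$.

In case (ii), set
\[
b_{2i,2i-1}=a_2:=\frac{s_2}q,\qquad b_{i+2,i}=a_3:=\frac{s_3}{3(n-2)},\qquad
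b_{i+3,i}=a_4:=\frac{s_4-s_2^2/q}{4(n-3)} .
\]
These are nonnegative by hypothesis, and $a_2\le2h^2$, $a_3\le h^3$, $a_4\le h^4$. There are no loops and
the $2$-cycles are disjoint. Thus a closed walk of length at most $4$ is a simple cycle or a $2$-cycle
traversed twice, and
\[
\tr B=0,\qquad\tr B^2=qa_2,\qquad\tr B^3=3(n-2)a_3,\qquad\tr B^4=qa_2^2+4(n-3)a_4 .
\]
These are $s_1,\dots,s_4$. For the positive vector $x_i=h^i$ we have
$(Bx)_i/x_i\le h+a_2/h+a_3/h^2+a_4/h^3\le5h$. So the spectral radius is at most $5h$. \qed

\subsection{Choice of the blocks}\label{sub:blocks}

We turn to the setting of Theorem \ref{thm:asym} and write $\varphi=\varphi_k(m_1,\dots,m_{k-1})$. Fix
$\kappa>\max\{\varphi-m_k,0\}$, and then $\theta\in(0,1)$ so small that $m_k+\kappa(1-\theta^k)>\varphi$.
Set
\[
\rho=(\kappa n)^{1/k},\qquad r=\theta\rho,\qquad\sigma=(\rho,\La_n).
\]
In the rest of this section $n$ is large, and constants may depend on all the fixed data but not on $n$.

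\begin{lem}\label{lem:blocks}
There are $\eps\in(0,1)$ and a positive matrix $\Gamma$ of some order $N$, with distinct eigenvalues, such
that the following holds for large $n$. With $M=\lfloor(1-\eps)n/N\rfloor$ and $L=n-1-MN$, there is a
nonnegative Hessenberg matrix $B$ of order $L$, with spectral radius $O(1)$, for which
\begin{equation}\label{eq:match}
r^l+M\tr\Gamma^l+\tr B^l=s_l(\sigma),\qquad1\le l\le k .
\end{equation}
\end{lem}

\begin{proof}
The vector with coordinates $(s_l(\sigma)-r^l)/n$ converges to
\[
x^*=\big(m_1,\dots,m_{k-1},\,m_k+\kappa(1-\theta^k)\big),
\]
which lies in $\inter\M_k$ by \eqref{eq:int}. Define $\psi:(0,\infty)^k\to\R^k$ by
$\psi_l(a)=k^{-1}\sum_{j\mid l}a_j^{l/j}$. Its Jacobian is triangular with diagonal $1/k$, so its image is
open. Choose $\eps$ so small that
\[
x':=\frac{x^*-\eps\psi(1,\dots,1)}{1-\eps}\in\M_k .
\]
Positive matrices with distinct eigenvalues are dense among nonnegative matrices. We can therefore choose
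$\Gamma$ with $m(\Gamma)=(m_l(\Gamma))_{l\le k}$ so close to $x'$ that
$x^*-(1-\eps)m(\Gamma)=\eps\psi(a^*)$ for some $a^*\in(0,\infty)^k$.

Note that $L=\eps n+O(1)$. Let $B$ be the block upper triangular Hessenberg matrix whose diagonal blocks
are $q_j=\lfloor L/(kj)\rfloor$ cycles of length $j$ and weight $a_j$, for each $j\le k$, followed by zero
blocks of order one. Then
\[
\tr B^l=\sum_{j\mid l}jq_ja_j^{l/j},\qquad\frac{jq_j}n\to\frac\eps k .
\]
The equations \eqref{eq:match} determine $a_1,\dots,a_k$ successively. Dividing them by $n$, we see by
induction on $l$ that $a_l\to a_l^*>0$. So $B$ is nonnegative for large $n$, and its spectral radius
$\max_ja_j^{1/j}$ is bounded.
\end{proof}

Choose $\bb$, $\cc$ and $\Omega$ for $\Gamma$ as in Section \ref{sub:chain}. With $M$ copies of $\Gamma$,
define
\[
H=\begin{pmatrix}
r&\cc^T&&&\\
&\Gamma&\bb\cc^T&&\\
&&\ddots&\ddots&\\
&&&\Gamma&\bb\cc^T\\
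&&&&\Gamma
\end{pmatrix},\qquad
\beta=\begin{pmatrix}0\\0\\\vdots\\0\\\bb\end{pmatrix},\qquad
A=\begin{pmatrix}H&\beta e_1^T\\e_Ly^T&B[\gamma]\end{pmatrix}.
\]
The matrix $A$ has order $n$, and the vectors $y\in\R^{1+MN}$ and $\gamma\in\R^L$ are to be chosen. We number
the blocks of $H$ by $0,1,\dots,M$. Its characteristic polynomial is $\chi_H=(z-r)\chi^M$. Taking the Schur
complement and using \eqref{eq:det}, we find
\begin{equation}\label{eq:detA}
\det(z-A)=\chi_H(z)\Big(\det(z-B[\gamma])-y^T(z-H)^{-1}\beta\Big).
\end{equation}
Let $Q$ be the polynomial part of $f/\chi_H$. By \eqref{eq:detA}, the matrix $A$ has spectrum $\sigma$
provided that
\begin{equation}\label{eq:two}
\det(z-B[\gamma])=Q(z),\qquad y^T(z-H)^{-1}\beta=Q(z)-\frac{f(z)}{\chi_H(z)} .
\end{equation}

\subsection{Positivity of the last row}

\begin{lem}\label{lem:gamma}
For large $n$, the first equation in \eqref{eq:two} has a solution $\gamma\ge0$.
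\end{lem}

\begin{proof}
Take $K=k$. Let $X=\La_n/\rho$, and let $Y$ consist of the eigenvalues of $B$ and $M$ copies of those of
$\Gamma$, all divided by $\rho$. Both lists have $\ell^{k+1}$ norm $O(n^{1/(k+1)-1/k})=o(1)$. By
\eqref{eq:match}, $s_j(Y)-s_j(X)=1-\theta^j$ for $j\le k$. Lemma \ref{lem:ratio} gives
\[
\frac{f^*(t/\rho)}{\chi_H^*(t/\rho)\,P_L^*(t/\rho)}
=\frac{(1-t)D_X(t)}{(1-\theta t)D_Y(t)}=\frac{W(t)e^{E(t)}}{W(\theta t)},
\]
where $E(t)=O(t^{k+1})$ and $E\to0$ uniformly on $|t|\le2/\theta$. By Lemma \ref{lem:row}, a solution is
\[
\gamma_j=-\rho^j\,[t^j]\,\frac{W(t)e^{E(t)}}{W(\theta t)}\,T^*_{j-1}(t/\rho).
\]
This vanishes for $j\le k$, because the fraction is $1+O(t^{k+1})$. The trailing blocks of $B$ have spectral
radius $O(1)$, so $T^*_{j-1}(t/\rho)=D_Z(t)$ with $\norm{Z}_\infty=O(1/\rho)$, uniformly in $j$. For large
$n$, Lemma \ref{lem:sign} with $u=We^E$ and $v=W(\theta\,\cdot)$ shows that $\gamma_j>0$ for all $k<j\le L$.
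\end{proof}

\begin{lem}\label{lem:y}
For large $n$, the second equation in \eqref{eq:two} has a solution $y\ge0$.
\end{lem}

\begin{proof}
For large $n$ the point $r$ lies outside $\Omega$. We have the partial fraction decomposition
\[
\frac f{\chi_H}-Q=-\frac{\alpha}{z-r}+\frac{U(z)}{\chi(z)^M},\qquad
\alpha=-\frac{f(r)}{\chi(r)^M},\qquad\deg U<MN .
\]
We treat the two terms separately.

For the first, define $\ell$ by $\ell_0=1$ and $\ell_i^T=G(r)^{i-1}\cc^T(r-\Gamma)^{-1}$ for $1\le i\le M$.
Direct multiplication gives $\ell^TH=r\ell^T$ and $\ell^T\beta=G(r)^M$. Hence the vector
$y^+=\alpha G(r)^{-M}\ell$ satisfies
\[
(y^+)^T(z-H)^{-1}\beta=\frac\alpha{z-r}.
\]
For large $n$ we have $\rho-r\ge1$, and the entries of $\La_n$ and the eigenvalues of $\Gamma$ are at most
$r/2$ in modulus. Since $n-1-MN=L$,
\[
\alpha=\frac{(\rho-r)\prod_i(r-\lambda_i)}{\chi(r)^M}\ge\frac{(r/2)^{n-1}}{(2r)^{MN}}\ge4^{-n}r^L .
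\]
Also $0<G(r)\le1$, and $\cc^T(r-\Gamma)^{-1}\ge\cc^T/r$ entrywise by the Neumann series. So every entry of
$y^+$ is at least $c_1\,4^{-n}r^{L-1}$, for a constant $c_1>0$.

For the second term, apply Lemma \ref{lem:chain} to $\Phi=f(z)/(z-r)$. On $\Omega$ the ratio
$|z-\rho|/|z-r|$ and all the factors $|z-\lambda_i|$ are bounded, so $\sup_\Omega|\Phi|\le C^n$. We obtain
$y_1,\dots,y_M$, whose entries are at most $C^n$ after enlarging $C$. Put $y^-=(0,y_1,\dots,y_M)$. For
$i\ge1$, the $i$th block of $(z-H)^{-1}\beta$ is $G(z)^{M-i}(z-\Gamma)^{-1}\bb$. Consequently the rational
function
\[
\frac{U(z)}{\chi(z)^M}-(y^-)^T(z-H)^{-1}\beta
\]
vanishes at infinity and can have poles only at the zeros of $\chi$. By Lemma \ref{lem:chain} it has none
there, because $U/\chi^M-\Phi/\chi^M$ has no poles in $\Omega$. It is therefore zero.

Thus $y=y^+-y^-$ solves the equation, and its entries are at least $c_14^{-n}r^{L-1}-C^n$. This is positive
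for large $n$, since $L=\eps n+O(1)$ and $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}

By Lemmas \ref{lem:gamma} and \ref{lem:y}, for large $n$ there is a nonnegative matrix $A$ with spectrum
$((\kappa n)^{1/k},\La_n)$. Since $\kappa>\max\{\varphi-m_k,0\}$ was arbitrary,
\[
\limsup_{n\to\infty}g(\La_n)^k/n\le\max\{\varphi-m_k,0\}.
\]
Conversely, suppose that $g(\La_n)^k/n\to\kappa'$ along a subsequence. Then $g(\La_n)^j/n\to0$ for $j<k$
along it. So the normalized traces of the matrices realizing $(g(\La_n),\La_n)$ converge to
$(m_1,\dots,m_{k-1},m_k+\kappa')$. This point lies in $\M_k$, and hence $\kappa'\ge\varphi-m_k$. Clearly
also $\kappa'\ge0$. \qed

\section{The moment sets}\label{sec:mom}

In this section we prove Proposition \ref{prop:M}.

\subsection{Convexity}

Direct sums of copies of two matrices realize all rational convex combinations of their moment vectors, so
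$\M_k$ is convex. Let $A$ have order $N$, and take the direct sum of $q$ copies of $A$ with one cycle of
length $j$ and weight $aqN/j$. Letting $q\to\infty$, we get
\begin{equation}\label{eq:up}
\M_k+a\,e_j\subset\M_k\qquad\text{for }a\ge0\text{ and }k/2<j\le k .
\end{equation}
The projection of $\M_k$ onto the first $k-1$ coordinates is a dense convex subset of $\M_{k-1}$, and so it
contains $\inter\M_{k-1}$. Thus $\varphi_k$ is a finite, nonnegative convex function on this open set. In
particular it is continuous.

The right side of \eqref{eq:int} is therefore open, and it lies in $\M_k$ by \eqref{eq:up} with $j=k$.
Conversely, an interior point $(x,y)$ of $\M_k$ has $x\in\inter\M_{k-1}$ and $y>\varphi_k(x)$. This proves
\eqref{eq:int}.

\subsection{The first four functions}

By the JLL conditions, every $x\in\M_k$ satisfies $x_j\ge0$ and $x_{jl}\ge x_j^l$ for $jl\le k$. Together
with scalar matrices, this gives $\varphi_1=0$ and $\varphi_2(x)=x_1^2$.

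Let $x_1>0$, $x_2>x_1^2$ and $x_1<d\le\sqrt{x_2}$. Put
\[
w=\frac{d\,(x_2-x_1d)}{d-x_1},
\]
so that $w\ge d^2$. Consider direct sums in which a fraction $x_1/d$ of the vertices carry a loop of weight
$d$, and the others lie on disjoint $2$-cycles of weight $w$. In the limit they give the point
\begin{equation}\label{eq:pt}
\Big(x_1,\ x_2,\ x_1d^2,\ x_1d^3+\frac{d\,(x_2-x_1d)^2}{d-x_1}\Big)\in\M_4 .
\end{equation}
Letting $d\downarrow x_1$ shows that $\varphi_3(x)\le x_1^3$, and the reverse inequality is a JLL condition.

Now let $x_3>x_1^3$, and let $d$ be as in \eqref{eq:phi4}. If $x_3\ge x_1x_2$, then $d=\sqrt{x_2}$ and
\eqref{eq:pt} is the point $(x_1,x_2,x_1x_2,x_2^2)$. By \eqref{eq:up} with $j=3$ we may raise its third
coordinate to $x_3$. Since $x_4\ge x_2^2$ on $\M_4$, we get $\varphi_4(x)=x_2^2$, in agreement with
\eqref{eq:phi4}.

If $x_3<x_1x_2$, then the third coordinate of \eqref{eq:pt} is $x_3$, which gives the upper bound in
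\eqref{eq:phi4}. For the lower bound, set
\[
a=\frac{(w-d^2)(w+3d^2)}{2d^3}\ge0,\qquad b=\frac{2w^2}d-ad^2-2d^3 .
\]
We claim that every nonnegative matrix $A$ satisfies
\begin{equation}\label{eq:cert}
m_4(A)+a\,m_3(A)-2w\,m_2(A)-b\,m_1(A)+w^2\ge0 .
\end{equation}
Fix an index $i$, and put $\xi=A_{ii}$ and $\zeta=\sqrt{(A^2)_{ii}}$. Then $0\le\xi\le\zeta$,
$(A^3)_{ii}\ge\xi\zeta^2$ and $(A^4)_{ii}\ge\zeta^4$. It is therefore enough to show that
\[
\zeta^4+a\xi\zeta^2-2w\zeta^2-b\xi+w^2\ge0\qquad\text{for }0\le\xi\le\zeta .
\]
The left side is affine in $\xi$. At $\xi=0$ it equals $(\zeta^2-w)^2$, and at $\xi=\zeta$ it equals
\[
(\zeta-d)^2\big(\zeta^2+(a+2d)\zeta+w^2/d^2\big).
\]
Both are nonnegative, which proves \eqref{eq:cert}. Equality holds for a loop of weight $d$ and for a
$2$-cycle of weight $w$, and hence at the point \eqref{eq:pt}. Since \eqref{eq:cert} extends to $\M_4$ by
continuity, the last coordinate of \eqref{eq:pt} cannot be lowered. \qed

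\section{Sharpness}\label{sec:sharp}

Here we prove Proposition \ref{prop:sharp}. In all three examples $\rho=1$.

Let $\La$ consist of $q$ copies of $-2q^{-1/3}$ and $2q$ copies of $q^{-1/3}$. The list $\sigma$ is real and
$s_1=1$, so the conditions in Theorem \ref{thm:exact}(i) hold. For $p>3$ we have $\norm{\La}_p\to0$ as
$q\to\infty$. But $s_3=-5$, so $\sigma$ is not realizable.

Next, let $\La$ consist of $q$ copies of $-1/q$ and $q$ copies of each root of $z^5=-1/q$. Then
\[
s_1=0,\qquad s_2=1+q^{-1},\qquad s_3=1-q^{-2},\qquad s_4=1+q^{-3},\qquad s_5=-4-q^{-4}.
\]
Since $n=6q+1$, the conditions in (ii) hold, and $\norm{\La}_p\to0$ for $p>5$. Again $\sigma$ is not
realizable.

Finally, let $p>1$, and let $\La$ consist of $q\ge3$ copies of $-2/q$ and $l\ge2$ copies of $\delta=1/l$. The
trace of $\sigma$ is zero, and $\norm{\La}_p^p=2^pq^{1-p}+l^{1-p}$ is small when $q$ and $l$ are large. Fix
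$q$. Suppose that a symmetric nonnegative matrix $A$ has spectrum $\sigma$. Then $A$ has zero diagonal, and
by the spectral theorem
\[
A_{ij}=v_iv_j+\delta\,\mathbf 1_{i=j}-\langle u_i,u_j\rangle .
\]
Here $u_i\in\R^q$, and $v\ge0$ is the Perron vector, normalized by $|v|^2=1-\delta$. It follows that
$|u_i|^2=v_i^2+\delta$ and $\langle u_i,u_j\rangle\le v_iv_j$ for $i\ne j$.

At most $l/2$ indices have $v_i^2>2\delta$. So at least $l/2$ indices satisfy $v_i^2\le\frac23|u_i|^2$. The
corresponding unit vectors $u_i/|u_i|$ have pairwise inner products at most $2/3$. The number of such vectors
in $\R^q$ is bounded in terms of $q$, so we have a contradiction once $l$ is large. \qed

\end{document}
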